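\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remi}{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\mc}{\mathcal}
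\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}

\title{Smooth limits of compact manifolds locally modelled on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact complex manifold locally modelled on a flag variety of a simple group, with Zariski dense holonomy. We prove that the complex structure of $M$ can only jump to that of a Moishezon manifold. It follows that every smooth limit of a compact quotient of a non-classical period domain is biholomorphic to that quotient, with no hypothesis on the limit. Both results come from a compactness theorem for flat structures in which the holonomy may vary, and which also applies to twistor spaces of conformally flat manifolds and to Schottky manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Deformation theory describes the complex manifolds near a given compact complex manifold $M$, but says little about those which $M$ approximates. One says that $M$ \emph{jumps} to $X$ if some smooth proper family over the disc has central fibre $X\not\simeq M$, while all its other fibres are biholomorphic to $M$. Local rigidity does not prevent this, as $\mathbb{P}^1\times\mathbb{P}^1$ jumps to the Hirzebruch surface $\mathbb{F}_2$. Deciding which manifolds jump is a problem going back to Kodaira and Spencer \cite{KS}. Siu \cite{Siu} and Hwang \cite{Hwang} excluded jumps for projective spaces and for quadrics of dimension at least three. Hwang and Mok \cite{HM} did so for all irreducible Hermitian symmetric spaces of compact type, assuming that $X$ is K\"ahler.

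Flag varieties have counterparts of non-compact type, namely the locally homogeneous manifolds $\Lambda\backslash D$ of Griffiths and Schmid \cite{GS}. Here $D=G_\R/V$ is a flag domain with compact isotropy, such as a period domain for polarized Hodge structures, and $\Lambda$ is a torsion-free cocompact lattice in the simple group $G_\R$. Usually $D$ is \emph{non-classical}: it does not fibre holomorphically over a Hermitian symmetric domain. The quotient is then not K\"ahler (see \cite{CT14} and \cite{GRT}), and so neither is any limit of it. This removes the control of limits of rational curves on which \cite{HM} relies.

We solve the jumping problem for all of these non-classical quotients. The main input is that they are locally modelled on a flag variety $Y=G/P$ of a complex simple group $G$.

\begin{thmi}[{see Corollary \ref{cor:jump} and Theorem \ref{thm:period}}]\label{thmi:main}\leavevmode
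\begin{enumerate}
\item Let $M$ be a compact complex manifold with a $(G,Y)$-structure whose holonomy is Zariski dense in $G$. If $M$ jumps to $X$, then $X$ is Moishezon.
\item Let $M=\Lambda\backslash D$ be a compact quotient of a non-classical flag domain. Then every smooth limit of manifolds biholomorphic to $M$ is biholomorphic to $M$.
\end{enumerate}
\end{thmi}

No local rigidity is assumed in either part, and no group or lattice is excluded in the second. We next describe the more general statement behind Theorem \ref{thmi:main}, and some of its other consequences.

\medskip

\paragraph{A compactness theorem for flat structures} Suppose that compact complex manifolds $X_j$ converge to $X$, and that each $X_j$ has a $(G,Y)$-structure. Even when the holonomies converge, the developing maps could collapse in the limit. We show that collapsing forces $X$ to have meromorphic functions. Say that a representation of $\pi_1(X)$ \emph{descends} if, after passing to a finite \'etale cover, it factorizes through the fundamental group of the algebraic reduction (see Definition \ref{defn:descend}).

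\begin{thmi}[{see Theorem \ref{thm:compactness}}]\label{thmi:compactness}
Suppose that the holonomies $\rho_j$ converge to a representation $\rho\colon\pi_1(X)\to G$ with Zariski dense image, and that one of the following holds:
\begin{enumerate}
\item $\rho$ does not descend,
\item $\rho_j=\rho$ for all $j$, and $X$ is not Moishezon.
\end{enumerate}
Then a subsequence of the structures converges to a $(G,Y)$-structure on $X$ with holonomy $\rho$. In the second case $X_j\simeq X$ for all large $j$.
\end{thmi}

For the proof we regard a $(G,Y)$-structure as a transitive action of $\g=\mathrm{Lie}(G)$ on the universal cover, and reduce to a family of such actions over a disc which is meromorphic in the parameter $t$. If there is no pole, a trace computation shows that the limiting action is still transitive. If there is a pole, we take the jets of the action along $X$, \emph{including those in the direction of $t$}. Their rational invariants are meromorphic functions on $X$. Any tangent vector killed by all these functions comes from an approximate symmetry of the action, and a division argument shows that such a symmetry is approximately given by the action itself. When the holonomy is constant, the pole then forces the vector to be zero.

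\begin{remi}
The idea of obtaining local symmetries by applying Rosenlicht's theorem to jets is due to Gromov \cite{Gromov}. Dumitrescu \cite[Theorem 2.1]{Dumitrescu} used it to prove that meromorphic almost rigid structures are locally homogeneous along the fibres of the algebraic reduction. Proposition \ref{prop:jets} adapts his argument to a structure living on the infinitesimal neighbourhoods of a fibre. Ruling out a jump by making a flat structure converge is also the plan of \cite{HM}, where convergence is proved by different means.
\end{remi}

\medskip

\paragraph{Relation to twistor spaces and Schottky manifolds} Deformations of the complex structure have been compared with deformations of the holonomy in several settings: by Ghys \cite{Ghys} for quotients of $\mathrm{SL}_2(\C)$, by Miebach and Oeljeklaus \cite{MO} for Schottky quotients of flag varieties, and by Dumas and Sanders \cite{DS} for Anosov quotients. These comparisons concern small deformations, whereas Theorem \ref{thmi:compactness} concerns limits. It applies directly to Schottky manifolds (see Example \ref{ex:schottky}), and for twistor spaces it gives the following.

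\begin{thmi}[{see Theorem \ref{thm:twistor}}]\label{thmi:twistor}
Consider closed oriented conformally flat manifolds of dimension $2k\geqslant 4$, and their twistor spaces.
\begin{enumerate}
\item If such a manifold has Zariski dense holonomy, then its twistor space does not jump.
\item Let $X$ be a smooth limit of such twistor spaces, whose holonomies converge to a faithful Zariski dense representation. If no finite index subgroup of $\pi_1(X)$ is projective, then $X$ is again such a twistor space.
\end{enumerate}
\end{thmi}

The condition on $\pi_1(X)$ holds for non-abelian free groups and, by \cite{CT89}, for the fundamental groups of closed hyperbolic manifolds of dimension at least three.

\medskip

\paragraph{A remark on the density hypothesis} Our method needs large holonomy. It says nothing about $Y$ itself, and so does not settle the conjecture recalled in \cite{HM} that irreducible Hermitian symmetric spaces of compact type do not jump. We also do not decide whether the Moishezon alternative in Theorem \ref{thmi:main} ever occurs, for instance for quotients of classical flag domains.

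\medskip

\paragraph{Notation and conventions}
\begin{itemize}
\item Manifolds are connected, complex spaces are reduced, and $\Delta$ is a disc with coordinate $t$.
\item $G$ is a connected complex simple group of adjoint type, with Lie algebra $\g$. It has no normal subgroups other than $1$ and $G$.
\item $Y=G/P$, for a proper parabolic subgroup $P$, has dimension $n$. The Lie algebra of the stabilizer of $y\in Y$ is $\p_y$.
\item A \emph{$(G,Y)$-structure} on a complex manifold $M$ consists of a \emph{holonomy} $\rho\colon\pi_1(M)\to G$ and a $\rho$-equivariant local biholomorphism $\dev\colon\wt{M}\to Y$ from the universal cover.
\item A \emph{family} is a smooth proper morphism $\X\to S$ of complex spaces with connected fibres $\X_s$. Near a point $s_0$ it is topologically trivial. We then put $\Gamma=\pi_1(\X_{s_0})$, and write $\wt{\X}\to\X$ for the $\Gamma$-cover which is the universal cover on each fibre.
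\item $X$ is a \emph{smooth limit} of a sequence $(X_j)$ if $X=\X_{s_0}$ and $X_j=\X_{s_j}$ for some family and some sequence $s_j\to s_0$. By \cite{Kuranishi} this includes $C^\infty$-convergence of complex structures on a fixed closed manifold.
\item In that situation, $(\dev_j,\rho_j)$ \emph{converges} to $(\dev,\rho)$ if $\rho_j\to\rho$ in $\Hom(\Gamma,G)$, and $\dev_j(x_j)\to\dev(x)$ whenever points $x_j\in\wt{X}_j$ tend to $x\in\wt{X}$ in $\wt{\X}$.
\item A group is \emph{projective} if it is the fundamental group of a complex projective manifold.
\end{itemize}

\section{Flat structures in families}\label{s:families}

This section translates $(G,Y)$-structures into Lie algebra actions, and shows that a sequence of them can only diverge in the presence of a pole.

\subsection{Transitive actions}

For a linear map $a$ from $\g$ to vector fields, write $a_x$ for its evaluation at a point $x$. An \emph{action of type $Y$} on an $n$-dimensional complex manifold $U$ is a Lie algebra homomorphism $a\colon\g\to H^0(U,T_U)$ such that each $\ker a_x$ is of the form $\p_y$. Every $a_x$ is then surjective. The model is the action on $Y$ given by $\xi^\sharp(y)=\frac{d}{ds}\big|_{s=0}\exp(-s\xi)y$.

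\begin{lem}\label{lem:dictionary}
Let $a\colon\g\to H^0(U,T_U)$ be a homomorphism with every $a_x$ surjective. If one of the kernels $\ker a_x$ is of the form $\p_y$, then $a$ is of type $Y$. The rule $\p_{\dev(x)}=\ker a_x$ gives a bijection between actions of type $Y$ and local biholomorphisms $\dev\colon U\to Y$. For $U=\wt{M}$, the map $\dev$ is $\rho$-equivariant exactly when $\gamma_\ast a(\xi)=a(\Ad\rho(\gamma)\xi)$ for all $\gamma$ and $\xi$.
\end{lem}

\begin{proof}
The local flow $\phi_s$ of $a(\xi)$ satisfies $(\phi_s)_\ast a(\eta)=a(\Ad\exp(-s\xi)\eta)$, and therefore
\[
\ker a_{\phi_s(x)}=\Ad\exp(-s\xi)\ker a_x .
\]
Thus the conjugacy class of $\ker a_x$ is locally constant, which is the first claim. As $y\mapsto\p_y$ embeds $Y$ in a Grassmannian, $\dev$ is holomorphic. The formula shows that its differential carries $a(\xi)$ to $\xi^\sharp$, so it is a local biholomorphism. The inverse construction is $a(\xi)=\dev^\ast\xi^\sharp$, and the last claim follows from $g_\ast\xi^\sharp=(\Ad(g)\xi)^\sharp$.
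\end{proof}

\begin{prop}\label{prop:no-pole}
Let $\mc{U}\to\Delta$ be a submersion with connected fibres of dimension $n$, and let $a\colon\g\to H^0(\mc{U},T_{\mc{U}/\Delta})$ be linear. If $a$ is an action of type $Y$ on $\mc{U}_t$ for all $t\neq0$, then it is one on $\mc{U}_0$.
\end{prop}

\begin{proof}
By continuity $a$ is a homomorphism on $\mc{U}_0$. Fix $x\in\mc{U}_0$ and put $\mf{q}=\ker a_x$, a subalgebra of $\g$. For $\xi\in\mf{q}$, let $\chi(\xi)$ be the trace of the Jacobian matrix of $a(\xi)|_{\mc{U}_0}$ at its zero $x$. Then $\chi$ vanishes on $[\mf{q},\mf{q}]$.

Choose points $x_j\notin\mc{U}_0$ tending to $x$, and write $\ker a_{x_j}=\p_{y_j}$. Since $Y$ is compact, we may assume that $y_j\to y$. Any $\xi\in\p_y$ is a limit of elements $\xi_j\in\p_{y_j}$. By Lemma \ref{lem:dictionary}, the fibrewise Jacobian of $a(\xi_j)$ at its zero $x_j$ has trace $-\tr(\ad\xi_j\mid\g/\p_{y_j})$. In the limit we obtain
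\[
\p_y\subseteq\mf{q},\qquad \chi(\xi)=-\tr(\ad\xi\mid\g/\p_y)\quad\text{for }\xi\in\p_y .
\]
Choose a Cartan subalgebra and a Borel subalgebra containing it inside $\p_y$. Let $\sigma$ be the sum of the positive roots, and $\sigma_L$ the sum of those belonging to the Levi factor of $\p_y$. If $\mf{q}\neq\p_y$, then the parabolic subalgebra $\mf{q}$ contains $\g_{\pm\alpha}$ for a simple root $\alpha$ outside this Levi factor. So $\alpha^\vee\in[\mf{q},\mf{q}]$. But $\chi(\alpha^\vee)=\langle\sigma-\sigma_L,\alpha^\vee\rangle\geqslant2$, a contradiction.
\end{proof}

\subsection{Reduction to a disc}

\begin{defn}\label{defn:polar}
Let $X$ be a compact complex manifold of dimension $n$, let $\Gamma=\pi_1(X)$, and let $\rho\colon\Gamma\to G$ be a representation. A \emph{polar degeneration} to $(X,\rho)$ consists of a family $\X\to\Delta$ with $\X_0=X$, a holomorphic family $(\rho_t)$ of representations with $\rho_0=\rho$, an integer $m\geqslant1$, and a linear map $A\colon\g\to H^0(\wt{\X},T_{\wt{\X}/\Delta})$. Extending $A$ linearly over functions of $t$, we require that
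\begin{equation}\label{eq:polar}
[A\xi,A\eta]=t^mA[\xi,\eta],\qquad \gamma_\ast(A\xi)=A(\Ad\rho_t(\gamma)\xi)\quad(\gamma\in\Gamma),
\end{equation}
that $t^{-m}A$ is an action of type $Y$ on $\wt{\X}_t$ for $t\neq0$, and that the restriction $A_0$ of $A$ to $\wt{X}$ is non-zero. We say that it has \emph{constant holonomy} if $\rho_t=\rho$ for all $t$.
\end{defn}

\begin{prop}\label{prop:alternative}
Let $X$ be a smooth limit of manifolds $X_j$ carrying $(G,Y)$-structures with holonomies $\rho_j\to\rho$. Then at least one of the following holds:
\begin{enumerate}
\item a subsequence of the structures converges to a $(G,Y)$-structure on $X$,
\item there is a polar degeneration to $(X,\rho)$.
\end{enumerate}
If $\rho_j=\rho$ for all $j$, then we may further require that $X_j\simeq X$ along the subsequence in \emph{(1)}, and that the holonomy be constant in \emph{(2)}.
\end{prop}

\begin{proof}
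Write $X_j=\X_{s_j}$ and $X=\X_{s_0}$ for a family $\X\to S$, and choose a holomorphic section $o$ of $\wt{\X}\to S$ near $s_0$. Let $R$ be the affine variety $\Hom(\Gamma,G)$, or the single point $\{\rho\}$ if all the $\rho_j$ are equal to $\rho$. On $\X\times R$ we have the bundle $\g_R$ with fibre $\g$ defined by the universal representation. Put $\mc{E}=\mc{H}om(\g_R,T_{\X/S})$. A section of $\mc{E}$ on the fibre over $(s,\varrho)$ is a $\varrho$-equivariant linear map $A$ from $\g$ to the vector fields on $\wt{\X}_s$.

We use cohomology and base change (see \cite[Chapter III, \S4]{BS}). On a neighbourhood $S'$ of $(s_0,\rho)$ it gives a map $u\colon\mc{O}_{S'}^N\to\mc{O}_{S'}^{N'}$ whose kernel, after any base change, is functorially the direct image of $\mc{E}$. So the triples $(s,\varrho,A)$ form an analytic subset of $S'\times\C^N$, linear in the second variable, over which there is a tautological holomorphic section of $\mc{E}$. Let
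\[
Z\subseteq S'\times\mathbb{P}(\C^N\oplus\C)\times Y
\]
consist of the points $(s,\varrho,[A:c],y)$ such that $[A\xi,A\eta]=cA[\xi,\eta]$ for all $\xi,\eta\in\g$, and $A(\p_y)$ vanishes at $o(s)$. These conditions are analytic and homogeneous, so $Z$ is a closed analytic subset, proper over $S'$. Let $Z^\circ\subseteq Z$ be the locus where $c\neq0$ and $A_x$ is surjective for all $x\in\wt{\X}_s$. Its complement is analytic by Remmert's proper mapping theorem. By Lemma \ref{lem:dictionary}, applied to $a=A/c$, the points of $Z^\circ$ over $(s,\varrho)$ are the $(G,Y)$-structures on $\X_s$ with holonomy $\varrho$.

Our structures thus give points $z_j\in Z^\circ$. After passing to a subsequence, they tend to a point $z\in Z$ over $(s_0,\rho)$.

Suppose that $z\in Z^\circ$. The tautological section gives a holomorphic family of developing maps over $Z^\circ$, so (1) holds. Assume moreover that $R=\{\rho\}$, and pull the family back along any holomorphic map $\Delta\to Z^\circ$. Then $(\dev,t)$ is a $\Gamma$-equivariant local biholomorphism to $Y\times\Delta$, and $\partial/\partial t$ is invariant on the target. Its pullback descends to a holomorphic lift of $\partial/\partial t$ to the total space, whose flow identifies all the fibres. Any two points in a connected component of $Z^\circ$ are joined by a chain of holomorphic discs, so $X_j\simeq X$ for large $j$.

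Suppose instead that $z\notin Z^\circ$. As $z$ is in the closure of $Z^\circ$, there is a holomorphic map $\Delta\to Z$ sending $0$ to $z$ and $\Delta-\{0\}$ into $Z^\circ$. Pull the family back along it, and write its projective coordinate as $[A(t):c(t)]$ with $(A(0),c(0))\neq0$. If $c(0)\neq0$, then Proposition \ref{prop:no-pole} applied to $A/c$ gives $z\in Z^\circ$. Hence $c(0)=0$ and $A(0)\neq0$. Dividing by a unit, we arrange that $c=t^m$, and obtain (2).
\end{proof}

\section{Polar degenerations and the algebraic reduction}\label{s:polar}

We now show that a pole produces meromorphic functions on the central fibre, and deduce Theorem \ref{thmi:compactness}.

\begin{nota}\label{nota:polar}
Until the statement of Theorem \ref{thm:compactness}, we work with the following data:
\begin{itemize}
\item $(\X,(\rho_t),m,A)$ is a polar degeneration to $(X,\rho)$, where $\rho(\Gamma)$ is Zariski dense in $G$,
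\item $f\colon X'\to B$ is an algebraic reduction of $X$ (see \cite[\S3]{Ueno}): $X'\to X$ is a smooth modification, $B$ is a projective manifold, and $f$ is a holomorphic surjection with connected fibres which identifies the fields of meromorphic functions of $B$ and $X$,
\item $\wt{X}^\circ\subseteq\wt{X}$ is the preimage of the dense open set over which $X'\to X$ is an isomorphism and $f$ is a submersion,
\item for a point $x\in\wt{X}$, which will be clear from context, $\m$ is the maximal ideal of $\mc{O}_{\wt{\X},x}$ and $\Theta$ is the stalk of $T_{\wt{\X}/\Delta}$ at $x$.
\end{itemize}
Note that $t\in\m$, and that the bracket on $\Theta$ is $\C[t]$-bilinear.
\end{nota}

\subsection{Orders of vanishing}

\begin{lem}\label{lem:injective}
For each $x\in\wt{X}$ there is an integer $e\geqslant1$ such that, for non-zero $\xi\in\g$, the vector field $A_0\xi$ has order of vanishing less than $e$ at $x$.
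\end{lem}

\begin{proof}
By \eqref{eq:polar} the kernel of $A_0$ is stable under $\Ad\rho(\Gamma)$, so it is an ideal. As $A_0\neq0$, this kernel is zero. The subspaces $\{\xi:\mathrm{ord}_xA_0\xi\geqslant e\}$ of $\g$ decrease with $e$, and their intersection is zero by the identity theorem. So one of them is zero.
\end{proof}

No non-zero vector field on an open subset of $Y$ commutes with $\g$. We need a version of this fact with a bounded loss of order, valid at points of the central fibre.

\begin{lem}\label{lem:division}
For each $x\in\wt{X}$ there is an integer $\kappa\geqslant0$ with the following property. If $r\geqslant\kappa$, and $\theta\in\Theta$ satisfies $[\theta,A\xi]\in\m^r\Theta$ for all $\xi\in\g$, then $\theta\in\m^{r-\kappa}\Theta$.
\end{lem}

\begin{proof}
The kernel of $A\colon\mc{O}_{\wt{\X}}\otimes\g\to T_{\wt{\X}/\Delta}$ is coherent, so it is generated by finitely many sections on a connected coordinate neighbourhood $U$ of $x$. Pick $w\in U$ with $t(w)\neq0$. Since $A$ is surjective at $w$, the values of these sections span the parabolic subalgebra $\ker A_w$. Let $\xi\in\ker A_w$ be regular semisimple, so that $\ad\xi$ is invertible on $\g/\ker A_w$. Given a basis $(\xi_i)$ of $\g$, we can then find $h_i\in\mc{O}(U)$ with
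\[
\sum_ih_i\,A\xi_i=0,\qquad\sum_ih_i(w)\xi_i=\xi .
\]
Define an $\mc{O}_U$-linear endomorphism of $T_{\wt{\X}/\Delta}|_U$ by $E(\theta)=\sum_i\theta(h_i)A\xi_i$. Taking the bracket of the first relation with $\theta$ gives
\begin{equation}\label{eq:E}
E(\theta)=-\sum_ih_i[\theta,A\xi_i].
\end{equation}
In particular, $E_w(A_w\eta)=t(w)^mA_w[\xi,\eta]$ for $\eta\in\g$. So $E_w$ is invertible, and the germ of $\det E$ at $x$ is non-zero. Let $\kappa$ be its order. For $\theta$ as in the statement, \eqref{eq:E} gives $E(\theta)\in\m^r\Theta$, and so $(\det E)\theta\in\m^r\Theta$ by Cramer's rule. The claim follows, as the order of a product of germs is the sum of their orders.
\end{proof}

\subsection{Invariants of jets}

We use Rosenlicht's theorem \cite{Rosenlicht} in the following form. If an algebraic group acts on an irreducible variety $W$, then there are a dense invariant open subset $W^\circ$ and finitely many invariant regular functions on $W^\circ$ which separate its orbits.

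\begin{prop}[{cf.\@ \cite[Theorem 2.1]{Dumitrescu}}]\label{prop:jets}
For all $x$ in a dense subset of $\wt{X}^\circ$ the following holds. For every $v\in\ker df_x$ and every $r\geqslant1$, there exist $\eta\in\Theta$ and $\zeta\in\g[t]$ such that
\begin{equation}\label{eq:approx}
\eta(x)=v,\qquad[\eta,A\xi]-A[\zeta,\xi]\in\m^r\Theta\quad\text{for all }\xi\in\g .
\end{equation}
If the holonomy is constant, one may take $\zeta\in\g$.
\end{prop}

\begin{proof}
Fix $r$. Let $\Theta_0$ and $\m_0$ be the analogues of $\Theta$ and $\m$ at the origin of $\C^n\times\Delta$, and set
\[
J_r=\Hom_\C(\g,\Theta_0/\m_0^r\Theta_0)=\Hom_{\C[t]}(\g[t]/t^r,\Theta_0/\m_0^r\Theta_0).
\]
Let $D_r$ be the group of $r$-jets of biholomorphic germs $(z,t)\mapsto(\phi(z,t),t)$ fixing the origin. Let $G_r$ be $G$ if the holonomy is constant, and $G(\C[t]/t^r)$ otherwise. The connected algebraic group $H_r=D_r\times G_r$ acts algebraically on the finite-dimensional space $J_r$, the first factor through the target and the second through the source.

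Take a chart $(z,t)$ of $\wt{\X}$ meeting $\wt{X}$ in a connected open set $U$. Expanding $A$ at $x$ in the coordinates $(z-z(x),t)$ defines a holomorphic map $j\colon U\to J_r$. A change of chart moves $j(x)$ within its $D_r$-orbit. By \eqref{eq:polar}, transporting both $x$ and the chart by $\gamma\in\Gamma$ moves $j(x)$ by the class of $\rho_t(\gamma)$ in $G_r$. Thus the orbit $H_r\,j(x)$ depends only on the image of $x$ in $X$.

Let $W_r$ be the Zariski closure of $H_r\,j(U)$. It is irreducible, since $H_r\times U$ is a connected complex manifold. By the identity theorem it does not change when $U$ is shrunk, and so it is the same for all charts. Choose $W_r^\circ\subseteq W_r$ and functions $\varphi_1,\ldots,\varphi_l$ as in Rosenlicht's theorem. As $W_r^\circ$ is invariant, it meets $j(U)$ for every chart. So the condition $j(x)\in W_r^\circ$ defines a dense open subset $U_r$ of $\wt{X}$.

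On each chart, $\varphi_i\circ j$ is a quotient of polynomials in the components of $j$ whose denominator is not identically zero. These functions agree on overlaps and are $\Gamma$-invariant. They therefore define meromorphic functions on $X$, which are pulled back from $B$.

By Baire's theorem, the set $\wt{X}^\circ\cap\bigcap_rU_r$ is dense. Let $x$ belong to it. The functions $\varphi_i\circ j$ are holomorphic near $x$, and their differentials vanish on $\ker df$. Hence $j$ maps the germ at $x$ of the fibre of $f$ into a single $H_r$-orbit, which is a locally closed submanifold of $J_r$. So $dj_x(v)$ is tangent to this orbit. Viewing $v$ as a constant vector field in the chart, $dj_x(v)$ is the class of $\xi\mapsto[v,A\xi]$. On the other hand, the tangent space to the orbit consists of the classes of
\[
\xi\mapsto[\eta',A\xi]+A[\zeta,\xi],\qquad\eta'\in\m\Theta,\quad\zeta\in\mathrm{Lie}(G_r).
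\]
Equating the two, and putting $\eta=v-\eta'$, gives \eqref{eq:approx}.
\end{proof}

\begin{prop}\label{prop:tangent}
For $x$ as in Proposition \ref{prop:jets}, we have $\ker df_x\subseteq A_x(\g)$. If the holonomy is constant, then $\ker df_x=0$, and so $X$ is Moishezon.
\end{prop}

\begin{proof}
Let $e$ and $\kappa$ be as in Lemmas \ref{lem:injective} and \ref{lem:division}, and take $r>\kappa+m+e$. Given $v\in\ker df_x$, choose $\eta$ and $\zeta$ as in \eqref{eq:approx}, and put $\theta=t^m\eta-A\zeta$. By \eqref{eq:polar},
\[
[\theta,A\xi]=t^m\bigl([\eta,A\xi]-A[\zeta,\xi]\bigr)\in\m^r\Theta
\]
for all $\xi\in\g$. So $\theta\in\m^{r-\kappa}\Theta$ by Lemma \ref{lem:division}.

We claim that $t^m$ divides $\zeta$. If not, write $\zeta=t^i\zeta'$ with $i<m$ and $\zeta'(0)\neq0$. Then $t^{-i}\theta$ lies in $\m^{r-\kappa-i}\Theta\subseteq\m^e\Theta$, and its restriction to $t=0$ is $-A_0\zeta'(0)$. This contradicts Lemma \ref{lem:injective}.

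Thus $\zeta=t^m\zeta'$, and $\eta-A\zeta'=t^{-m}\theta$ lies in $\m\Theta$. Evaluating at $x$ gives $v=A_x\zeta'(0)$. If the holonomy is constant, then $\zeta$ is a constant polynomial divisible by $t^m$. So $\zeta=0$ and $v=0$. In this case $\dim B=n$, which means that $X$ is Moishezon.
\end{proof}

\subsection{The compactness theorem}

It remains to interpret Proposition \ref{prop:tangent} when the holonomy varies.

\begin{defn}\label{defn:descend}
A representation $\rho$ of $\pi_1(X)$ \emph{descends} if there are a finite \'etale cover $X_1\to X$ and an algebraic reduction $X_1'\to B_1$ of $X_1$ such that the restriction of $\rho$ to $\pi_1(X_1)=\pi_1(X_1')$ factorizes through $\pi_1(B_1)$.
\end{defn}

The map $\pi_1(X_1')\to\pi_1(B_1)$ is surjective, because the fibres are connected. So if a faithful representation descends, then $\pi_1(X)$ has a projective subgroup of finite index.

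\begin{prop}\label{prop:descend}
In the situation of Notation \ref{nota:polar}, the representation $\rho$ descends.
\end{prop}

\begin{proof}
By Selberg's lemma, some finite index subgroup $\Gamma_1\subseteq\Gamma$ has torsion-free image under $\rho$. This image is still Zariski dense. Replacing $\X$ by $\Gamma_1\backslash\wt{\X}$, we may assume that $\rho(\Gamma)$ is torsion-free.

Let $B^\circ\subseteq B$ be a dense Zariski open set over which $f$ is smooth. Choose $x\in\wt{X}^\circ$ over $B^\circ$ at which $A_0$ has maximal rank, and let $F\subseteq X'$ be the fibre of $f$ through the image of $x$. Denote by $\Gamma_F$ the image of $\pi_1(F)$ in $\Gamma$. It is a normal subgroup, since $f^{-1}(B^\circ)\to B^\circ$ is a fibre bundle and $\pi_1(f^{-1}(B^\circ))$ surjects onto $\Gamma$. We first show that $\rho(\Gamma_F)=1$.

Put $\mf{n}=\ker A_x$. It is non-zero because $\dim\g>n$, and it is not $\g$ because $A_0\neq0$. By \eqref{eq:polar} the vector fields $A_0\xi$ commute. Near $x$ they therefore span a regular foliation, and their flows preserve the zero set of $A_0(\mf{n})$. So $A_0(\mf{n})$ vanishes on the local leaf through $x$. By Proposition \ref{prop:tangent} and continuity, the subbundle $\ker df$ is tangent to this foliation near $x$. Hence $A_0(\mf{n})$ vanishes on the germ of $F$ at $x$, and so on the whole connected component of $F\times_X\wt{X}$ through $x$.

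This component is stable under $\Gamma_F$. So for $\gamma\in\Gamma_F$ and $\xi\in\mf{n}$, the vector field $A_0(\Ad\rho(\gamma)\xi)=\gamma_\ast A_0\xi$ vanishes at $x$. In other words, $\rho(\Gamma_F)$ preserves $\mf{n}$. Its Zariski closure is thus a proper subgroup of $G$. It is also normal, as $\rho(\Gamma)$ is Zariski dense, and therefore trivial.

It follows that $\rho$ factorizes through $\pi_1(B^\circ)$. The kernel of $\pi_1(B^\circ)\to\pi_1(B)$ is normally generated by meridians of the divisorial components $C$ of $B-B^\circ$. Choose a prime divisor of $X'$ dominating $C$, and a small disc transversal to it at a general point. The boundary of this disc is null-homotopic in $X'$, and maps to a positive power of a meridian of $C$. The image of that meridian in $\rho(\Gamma)$ has finite order, and so is trivial. Thus $\rho$ factorizes through $\pi_1(B)$.
\end{proof}

\begin{thm}\label{thm:compactness}
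Let $X$ be a smooth limit of manifolds $X_j$ carrying $(G,Y)$-structures, whose holonomies $\rho_j$ converge to a Zariski dense representation $\rho$.
\begin{enumerate}
\item If $\rho$ does not descend, then a subsequence of the structures converges to a $(G,Y)$-structure on $X$ with holonomy $\rho$.
\item If $\rho_j=\rho$ for all $j$ and $X$ is not Moishezon, then the same holds, and $X_j\simeq X$ for all large $j$.
\end{enumerate}
\end{thm}

\begin{proof}
The second alternative in Proposition \ref{prop:alternative} is excluded by Proposition \ref{prop:descend} in case (1), and by Proposition \ref{prop:tangent} in case (2). In case (2) this applies to every subsequence of $(X_j)$, so only finitely many $X_j$ can fail to be biholomorphic to $X$.
\end{proof}

\section{Period domains and twistor spaces}\label{s:applications}

In this last section we exclude Moishezon limits in the cases of interest, and complete the proofs of Theorems \ref{thmi:main} and \ref{thmi:twistor}.

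\subsection{Obstructions to jumping}

Say that a compact complex manifold $M$ \emph{has no forms} if $H^0(M_1,\Omega^q_{M_1})=0$ for all $q>0$ and all finite \'etale covers $M_1\to M$.

\begin{lem}\label{lem:not-moishezon}
Suppose that $M$ has no forms, and that $\pi_1(M)$ has a non-trivial representation in $G$. Then no smooth limit $X$ of manifolds $X_j\simeq M$ is Moishezon.
\end{lem}

\begin{proof}
Suppose that $X$ is Moishezon. By \cite[\S5]{DGMS} its Hodge numbers satisfy $h^{p,q}=h^{q,p}$ and $\sum_{p+q=i}h^{p,q}=b_i$. For large $j$ we have $h^{p,q}(X_j)\leqslant h^{p,q}(X)$ by semicontinuity, while $\sum_{p+q=i}h^{p,q}(X_j)\geqslant b_i$ by the Fr\"olicher inequality. So $M$ has the same Hodge numbers as $X$. In particular $h^{0,q}(M)=h^{q,0}(M)=0$ for $q>0$, and $\chi(\mc{O}_M)=1$.

Finitely generated linear groups are residually finite, so $\pi_1(X)$ has a subgroup of some finite index $d>1$. The corresponding cover of $X$ is Moishezon, and is a smooth limit of covers $M_j\to M$ of degree $d$. The same argument gives $\chi(\mc{O}_{M_j})=1$ for large $j$. But $\chi(\mc{O}_{M_j})=d\,\chi(\mc{O}_M)$ by Hirzebruch--Riemann--Roch, a contradiction.
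\end{proof}

\begin{cor}\label{cor:jump}
Let $M$ be a compact complex manifold with a $(G,Y)$-structure whose holonomy is Zariski dense. If $M$ jumps to $X$, then $X$ is Moishezon. In particular, $M$ does not jump if it has no forms, or if $\pi_1(M)$ is not projective.
\end{cor}

\begin{proof}
Let $\X\to\Delta$ be a family realizing the jump. Over $\Delta-\{0\}$ it is locally trivial, by the theorem of Fischer and Grauert \cite{FG}. Put the given structure on one fibre, and transport it along a ray towards $0$ by local trivializations. These lift equivariantly to $\wt{\X}$, so the holonomy $\Gamma\to G$ does not change. Theorem \ref{thm:compactness} (2) now gives the first claim. The second follows from Lemma \ref{lem:not-moishezon}, and from the fact that a Moishezon manifold has the same fundamental group as a projective modification of it.
\end{proof}

\begin{example}\label{ex:schottky}
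Nori's Schottky manifolds \cite{Nori} are compact quotients of simply connected domains in $\mathbb{P}^{2l+1}$, for $l\geqslant1$, by free groups of projective transformations. A finite index subgroup of a non-abelian free group is again one, and so is not projective. Thus a Schottky manifold with Zariski dense group does not jump. Moreover, by Theorem \ref{thm:compactness} (1), a smooth limit of Schottky manifolds has a flat projective structure whenever the holonomies converge to a faithful Zariski dense representation.
\end{example}

\subsection{Non-classical flag domains}

\begin{nota}\label{nota:domain}
Following \cite{GRT}, we fix the following:
\begin{itemize}
\item $G_\R$ is a connected non-compact simple adjoint Lie group with a compact Cartan subgroup $T$, so that its complexification $G$ is simple,
\item $T\subseteq V\subseteq K$, where $K$ is a maximal compact subgroup and $V$ is the centralizer in $G_\R$ of a subtorus of $T$,
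\item $D=G_\R/V$ is realized as an open orbit in a flag variety $Y$ of $G$,
\item $\Lambda\subseteq G_\R$ is a torsion-free cocompact lattice, and $M=\Lambda\backslash D$.
\end{itemize}
We assume that $D$ is non-classical, meaning that $D\to G_\R/K$ is not holomorphic for any invariant complex structure on $G_\R/K$.
\end{nota}

The next lemma is in line with the known vanishing and rational connectedness results for these manifolds (cf.\@ \cite{GS}, \cite{GRT} and \cite{LS}). We give a direct proof.

\begin{lem}\label{lem:no-forms}
The manifold $M$ has no forms.
\end{lem}

\begin{proof}
Finite covers of $M$ are of the same kind, so it suffices to treat $M$ itself. Choose positive roots for $T$ such that $G_\R/T\to D$ is holomorphic when $G_\R/T$ has antiholomorphic tangent space $\bigoplus_{\alpha>0}\g_{-\alpha}$.

There are non-compact positive roots $\beta$ and $\beta'$ whose sum is a root, necessarily compact. Indeed, otherwise there is no relation $\alpha+\beta=-\beta'$ with $\alpha$ compact and $\beta,\beta'$ non-compact and positive. The span of the non-compact positive root spaces is then $K$-stable. It defines an invariant complex structure on $G_\R/K$ for which $D\to G_\R/K$ is holomorphic, contrary to assumption.

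Holomorphic forms on $M$ pull back injectively to $\Lambda\backslash G_\R/T$. There $\Omega^q$ is filtered by homogeneous line bundles $L_\lambda$, where $-\lambda$ is a sum of $q$ positive roots. So it suffices to show that $L_\lambda$ has no non-zero sections when $\lambda\neq0$. A section is a smooth function $h$ on $\Lambda\backslash G_\R$ of weight $-\lambda$ for the right action of $T$, killed by $\g_{-\alpha}$ for all $\alpha>0$.

Put $\varepsilon_\alpha=1$ for compact $\alpha$, and $\varepsilon_\alpha=-1$ otherwise. Normalize root vectors so that $[e_\alpha,e_{-\alpha}]=\alpha^\vee$ and $\overline{e}_\alpha=-\varepsilon_\alpha e_{-\alpha}$. For $\alpha>0$, integration by parts gives
\[
\|e_\alpha h\|^2=\varepsilon_\alpha\,(e_{-\alpha}e_\alpha h,h)=\varepsilon_\alpha\langle\lambda,\alpha^\vee\rangle\,\|h\|^2 .
\]
If $h\neq0$, then $(\lambda,\beta)\leqslant0$, $(\lambda,\beta')\leqslant0$ and $(\lambda,\beta+\beta')\geqslant0$. So $(\lambda,\beta)=0$, and $h$ is killed by both $e_\beta$ and $e_{-\beta}$. It is therefore invariant under a subgroup locally isomorphic to $\mathrm{SL}_2(\R)$. By Moore's ergodicity theorem (see \cite[\S2.2]{Zimmer}), a function in $L^2(\Lambda\backslash G_\R)$ invariant under a closed non-compact subgroup is constant. Hence $\lambda=0$.
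\end{proof}

\begin{thm}\label{thm:period}
Let $M$ be as in Notation \ref{nota:domain}. Every smooth limit $X$ of manifolds $X_j\simeq M$ is biholomorphic to $M$.
\end{thm}

\begin{proof}
The inclusion $D\subseteq Y$ gives each $X_j$ a $(G,Y)$-structure, whose holonomy $\rho_j$ is an isomorphism from $\pi_1(X)$ onto $\Lambda$. As $D$ is non-classical, $G_\R$ is not $\mathrm{PSL}_2(\R)$. So the outer automorphism group of $\Lambda$ is finite, by Mostow rigidity \cite{Mostow}. After passing to a subsequence and composing the developing maps with elements of $\Lambda$, we may thus assume that $\rho_j$ is independent of $j$. Its image is Zariski dense by Borel's density theorem (see \cite[\S3.2]{Zimmer}). By Lemmas \ref{lem:not-moishezon} and \ref{lem:no-forms}, $X$ is not Moishezon. So Theorem \ref{thm:compactness} (2) applies.
\end{proof}

In particular, for these manifolds infinitesimal rigidity implies rigidity in the large.

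\begin{cor}
Suppose that $H^1(M,T_M)=0$. If one fibre of a family over a connected base is biholomorphic to $M$, then all of them are.
\end{cor}

\begin{proof}
The set of points with fibre biholomorphic to $M$ is open by \cite{Kuranishi}, and closed by Theorem \ref{thm:period}.
\end{proof}

\subsection{Twistor spaces of conformally flat manifolds}

Let $N$ be an oriented conformally flat manifold of dimension $2k\geqslant4$. Its twistor space $\mathrm{Tw}(N)\to N$ is the bundle of orthogonal complex structures on the tangent spaces which induce the given orientation. It is a complex manifold, and the fibres are complex submanifolds isomorphic to the flag variety $Q=\mathrm{SO}(2k)/\mathrm{U}(k)$ (see \cite{AHS} and \cite{OR}). As $Q$ is simply connected, $\mathrm{Tw}(N)$ and $N$ have the same fundamental group.

The space $Y=\mathrm{Tw}(S^{2k})$ is the spinor variety of the simple group $G=\mathrm{PSO}(2k+2,\C)$. The M\"obius group $\mathrm{SO}_0(2k+1,1)$ acts on it as a closed Zariski dense subgroup of $G$. The conformal developing map of $N$ therefore gives $\mathrm{Tw}(N)$ a $(G,Y)$-structure with the same holonomy.

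\begin{thm}\label{thm:twistor}
Let $N$ and $N_j$ be closed oriented conformally flat manifolds of dimension $2k\geqslant4$.
\begin{enumerate}
\item If the holonomy of $N$ is Zariski dense, then $\mathrm{Tw}(N)$ does not jump.
\item Let $X$ be a smooth limit of the manifolds $\mathrm{Tw}(N_j)$. Suppose that their holonomies converge to a faithful Zariski dense representation $\rho$, and that no finite index subgroup of $\Gamma=\pi_1(X)$ is projective. Then $X$ is the twistor space of a closed conformally flat manifold with holonomy $\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), let $\mc{S}$ be the tautological bundle of rank $k$ on $Q$. A twistor fibre has cotangent bundle $\Lambda^2\mc{S}$ and conormal bundle $\mc{S}$. So for $q>0$, the restriction of $\Omega^q_{\mathrm{Tw}(N)}$ to a fibre is filtered by irreducible homogeneous summands of the bundles $\mc{S}^{\otimes i}$ with $i\geqslant1$. These summands have negative degree. An irreducible homogeneous bundle with a non-zero section is globally generated, so they have no sections. Thus every holomorphic $q$-form vanishes at all points of every fibre. The same applies to finite covers of $N$. So $\mathrm{Tw}(N)$ has no forms, and Corollary \ref{cor:jump} applies.

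In (2), the representation $\rho$ does not descend. By Theorem \ref{thm:compactness} (1), $X$ has a $(G,Y)$-structure $(\dev,\rho)$, and $\rho$ takes values in the M\"obius group. Consider the foliation of $\wt{X}$ by the connected components of the fibres of the submersion $\wt{X}\to Y\to S^{2k}$. The fibres of $Y\to S^{2k}$ carry standard metrics, which the M\"obius group preserves. Their pullback is a $\Gamma$-invariant metric along the leaves, and the leaves are complete for it because $X$ is compact. So $\dev$ restricts on each leaf to a covering of a twistor fibre, and hence to an isomorphism.

The leaves are thus compact and simply connected. By Reeb stability, they are the fibres of a bundle $\wt{X}\to\wt{N}$ over a manifold. The induced map $\wt{N}\to S^{2k}$ is a $\rho$-equivariant local diffeomorphism, and $\dev$ identifies $\wt{X}$ with $\wt{N}\times_{S^{2k}}Y=\mathrm{Tw}(\wt{N})$. The action of $\Gamma$ on $\wt{N}$ is proper and cocompact, as the leaves are compact. It is also free: every automorphism of $Q$ has a fixed point, by the holomorphic Lefschetz formula, while $\Gamma$ acts freely on $\wt{X}$. Hence $X=\mathrm{Tw}(\Gamma\backslash\wt{N})$.
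\end{proof}

\end{document}
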